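\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The sharp Strichartz estimate on $\T^2$]{A short proof of the sharp Strichartz estimate on $\T^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the sharp $L^4$-Strichartz estimate of Herr and Kwak for the Schr\"odinger equation on $\T^2$, including its lossless form on a logarithmic time scale. Each frequency is ranked along the lines through it by the size of its Fourier coefficient. The estimate then follows from H\"older's inequality and one application of the Szemer\'edi--Trotter theorem. The argument also allows the number of frequencies to be replaced by the largest number of collinear frequencies.
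\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bourgain \cite{B} showed that a free Schr\"odinger wave on $\T^2:=(\R/2\pi\Z)^2$ with frequencies of size at most $N$ obeys an $L^2\to L^4_{t,x}$ bound with a loss of $\exp(c\log N/\log\log N)$. Data whose Fourier transform is the indicator function of a square force a loss of at least $(\log N)^{1/4}$, see \cite{B,K}. Decoupling \cite{BD} gives a loss of $N^\varepsilon$ on general tori, which still leaves a gap.

Herr and Kwak closed this gap on $\T^2$ by means of incidence geometry. Below, $P_S$ is the Fourier projection onto $S$, and $\log x$ stands for $\max\{1,\ln x\}$.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{HK}}]\label{thm:HK}
There is an absolute constant $c$ such that every finite nonempty $S\subset\Z^2$ and every $\phi\in L^2(\T^2)$ satisfy
\begin{align}
\norm{e^{it\Delta}P_S\phi}_{L^4([0,2\pi]\times\T^2)}&\le c(\log\#S)^{1/4}\norm{\phi}_{L^2},\label{eq:long}\\
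\norm{e^{it\Delta}P_S\phi}_{L^4([0,\frac{1}{\log\#S}]\times\T^2)}&\le c\norm{\phi}_{L^2}.\label{eq:short}
\end{align}
\end{thm}

The purpose of this paper is to give a simpler proof. It yields slightly more. Let $\kappa(S)$ be the largest number of points of $S$ on one line.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ such that for every finite nonempty $S\subset\Z^2$, every bounded interval $I\subset\R$ and every $\phi\in L^2(\T^2)$,
\[
\norm{e^{it\Delta}P_S\phi}_{L^4(I\times\T^2)}\le c\,\bigl(1+|I|\log\kappa(S)\bigr)^{1/4}\norm{\phi}_{L^2}.
\]
\end{thm}

\begin{rem}
Since $\kappa(S)\le\#S$, the choices $I=[0,2\pi]$ and $I=[0,1/\log\#S]$ give \eqref{eq:long} and \eqref{eq:short}.
\end{rem}

When $\widehat\phi$ is an indicator function, \eqref{eq:long} follows from the bound of Pach and Sharir \cite{PS} on the number of right angles in a planar set. The difficulty is to admit coefficients of many different sizes, and to shorten the time interval, without losing any further logarithm. In \cite{HK} the coefficients are majorized by dyadic step functions, and points lying on two very rich lines of a level set are removed by an infinite iteration. The vertices of rectangles are then sorted into three types. This leads to four cases, the main one being an interpolation between counting bounds in eight dyadic parameters.

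Yung \cite{Y} has written an exposition of that argument, and Liang, Shen and Wang \cite{LSW} carry it over, type by type, to integral diagonal quadratic forms. Wang and Xiong \cite{WX} combine a weighted count of parallelograms with an entropy recursion to treat irrational dispersion, with a loss of $(\log\#S)^{1/2}$. The one-dimensional analogue of \eqref{eq:long} is proved in \cite{DFGGL} by a $p$-adic high-low method; the analogue of \eqref{eq:short} is left open there.

The present proof keeps several ideas of \cite{HK}. We reduce to rectangles weighted by the reciprocal greatest common divisor of a side, and bound these weights by a harmonic sum. We measure a vertex by the richer of the two side lines through it, set the extreme cases aside, and exploit the different ways of completing a rectangle from one vertex. The simplification comes from three changes.
\begin{itemize}
\item Level sets are replaced by ranks: on a line through $\xi$ we count only the points that precede $\xi$ in the order of decreasing coefficients. This device is in the spirit of the classical rearrangement inequalities of Hardy--Littlewood and Paley \cite[Chapter XII]{Z}.
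\item At each point we set aside the one pair of perpendicular directions in which its rank is largest. For the remaining directions the linear term of the Szemer\'edi--Trotter bound does no harm, so no iteration is needed.
\item The remaining rectangles are all estimated by one application of H\"older's inequality, which itself supplies the decay needed to sum over the ranks.
\end{itemize}
Apart from the Szemer\'edi--Trotter theorem, the proof is self-contained.

Herr and Kwak deduce from \eqref{eq:short} that the cubic nonlinear Schr\"odinger equation is globally well-posed in $H^s(\T^2)$, $s>0$, for data of small $L^2$ norm. That deduction \cite[Section 4]{HK} uses only the statement \eqref{eq:short}. It therefore applies unchanged and is not repeated here.

\subsection*{Outline of the paper}
Section \ref{sec:pre} fixes notation and states the incidence bound. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}.

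\section{Preliminaries}\label{sec:pre}

The notation $A\les B$ means $A\le CB$ with an absolute constant $C$. The indicator function of $E$ is $\chi_E$, the norm of $\ell^p(\Z^2)$ is $\norm{\cdot}_p$, and $2^\N:=\{1,2,4,\dots\}$. Fourier coefficients are normalized so that
\[
e^{it\Delta}P_S\phi(x)=\sum_{\xi\in S}\widehat\phi(\xi)e^{i(x\cdot\xi-t|\xi|^2)}.
\]

\subsection*{Lines and rectangles in $\Z^2$}
Let $V$ contain one vector from each pair $\pm v$ of primitive vectors in $\Z^2$. Every nonzero element of $\Z^2$ is then uniquely of the form $dv$ with $v\in V$ and $d\in\Z\setminus\{0\}$. Write $v^\perp$ for the rotation of $v$ by $\pi/2$.

A \emph{$v$-line} is a line parallel to $v$ or to $v^\perp$. A given line is a $v$-line for at most two $v\in V$. A finitely supported function $g:\Z^2\to[0,\infty)$ is \emph{$(v,K)$-sparse} if every $v$-line contains fewer than $2K$ points of $\supp g$.

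Let $\mathcal Q_v$ be the set of rectangles
\[
Q=(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi,\ \xi+dv,\ \xi+dv+ev^\perp,\ \xi+ev^\perp)
\]
with $\xi\in\Z^2$, $d,e\in\Z$ and $d\ne0$. The degenerate case $e=0$ is included. We write $d_Q$ for $d$.

\subsection*{The incidence bound}
We use the Szemer\'edi--Trotter theorem \cite{ST} in its standard form for rich lines.

\begin{prop}[{\cite[Corollary 8.5]{TV}}]\label{prop:ST}
For $K\ge2$, the number of lines that contain at least $K$ out of $m$ given points of $\R^2$ is $O(m^2/K^3+m/K)$.
\end{prop}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first reduce the theorem to a weighted count of rectangles, Proposition \ref{prop:count}. We then derive this count from two lemmas, which are proved last.

Put $T:=|I|$ and $\omega(d):=T+1/|d|$. For $v\in V$ and finitely supported $f,g\ge0$, define
\begin{align}
B_v(f,g)&:=\sum_{d\ne0}\omega(d)\sum_{\sigma\in\Z}\Bigl(\sum_{\xi\cdot v=\sigma}f(\xi)g(\xi+dv)\Bigr)^2\label{eq:B1}\\
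&\phantom{:}=\sum_{Q\in\mathcal Q_v}\omega(d_Q)f(\xi_1)g(\xi_2)g(\xi_3)f(\xi_4).\label{eq:B2}
\end{align}
The second line comes from expanding the square, since two lattice points with the same value of $\xi\cdot v$ differ by an integer multiple of $v^\perp$. Replacing $Q$ by $(\xi_2,\xi_1,\xi_4,\xi_3)$ shows that $B_v(f,g)=B_v(g,f)$.

\begin{prop}\label{prop:count}
If $f\ge0$ is supported in a finite set $S\subset\Z^2$ and $\norm f_2=1$, then
\[
\sum_{v\in V}B_v(f,f)\les1+T\log\kappa(S).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming Proposition \ref{prop:count})]
We may assume that $\phi=P_S\phi$ and that $f:=|\widehat\phi|$ has $\norm f_2=1$. Then
\[
|e^{it\Delta}\phi(x)|^2=1+\sum_{v\in V}\sum_{d\ne0}e^{i(dv\cdot x-t|dv|^2)}F_{v,d}(t),
\]
where
\[
F_{v,d}(t):=\sum_{\sigma\in\Z}e^{-2id\sigma t}\sum_{\xi\cdot v=\sigma}\overline{\widehat\phi(\xi)}\,\widehat\phi(\xi+dv).
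\]
The function $F_{v,d}$ has period $\pi/|d|$, and $I$ is covered by whole periods of total length at most $T+\pi/|d|\le\pi\omega(d)$. Parseval's identity in $x$, and then in $t$ on each period, gives
\[
\frac1{4\pi^2}\int_I\int_{\T^2}|e^{it\Delta}\phi|^4\,dx\,dt
=T+\sum_{v\in V}\sum_{d\ne0}\int_I|F_{v,d}|^2\,dt
\le T+\pi\sum_{v\in V}B_v(f,f).
\]
Proposition \ref{prop:count} bounds the right-hand side as required.
\end{proof}

The first lemma splits $f$ into sparse pieces, separately for each direction.

\begin{lem}\label{lem:split}
Let $f$ and $S$ be as in Proposition \ref{prop:count}. For each $v\in V$ there is a decomposition
\[
f=b_v+\sum_{K\in2^\N,\ K\le\kappa(S)}f_{v,K}
\]
into nonnegative functions such that
\begin{enumerate}
\item[(a)] $\sum_{v\in V}\norm{b_v}_2^2\le2$,
\item[(b)] $f_{v,K}$ is $(v,K)$-sparse,
\item[(c)] $\sum_{v\in V}\norm{f_{v,K}}_4^4\les K^{-2}$ for $K\ge2$.
\end{enumerate}
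\end{lem}

The second lemma counts rectangles spanned by sparse functions.

\begin{lem}\label{lem:holder}
Let $v\in V$ and $K_1,\dots,K_4\in2^\N$, and let $L_1\le L_2\le L_3\le L_4$ be the numbers $K_i$ in increasing order. If $g_i$ is $(v,K_i)$-sparse for $i=1,\dots,4$, then
\[
\sum_{Q\in\mathcal Q_v}\omega(d_Q)\prod_{i=1}^4g_i(\xi_i)\le8\bigl(T+L_1^{-1/2}\bigr)\Bigl(\frac{L_1L_2}{L_4^2}\Bigr)^{1/4}\prod_{i=1}^4K_i^{1/2}\norm{g_i}_4.
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:count} (assuming Lemmas \ref{lem:split} and \ref{lem:holder})]
Write $f=a_v+b_v+g_v$, where $a_v:=f_{v,1}$ and $g_v:=\sum_{K\ge2}f_{v,K}$. For all $\xi,\eta\in\Z^2$,
\[
f(\xi)f(\eta)\le(a_v+b_v)(\xi)f(\eta)+f(\xi)(a_v+b_v)(\eta)+g_v(\xi)g_v(\eta).
\]
Inserting this in \eqref{eq:B1} and using the symmetry of $B_v$, we get
\[
B_v(f,f)\les B_v(a_v,f)+B_v(b_v,f)+B_v(g_v,g_v).
\]

By (b), each line $\xi\cdot v=\sigma$ contains at most one point of $\supp a_v$. As $\omega\le T+1$, it follows that
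\[
\sum_{v\in V}B_v(a_v,f)\le(T+1)\sum_{v\in V}\sum_{d\ne0}\sum_{\xi}f(\xi)^2f(\xi+dv)^2\le T+1.
\]

For fixed $v$ and $\sigma$, the points $\xi+dv$ with $\xi\cdot v=\sigma$ and $d\in\Z$ are distinct. Hence the Cauchy--Schwarz inequality gives
\[
B_v(b_v,f)\le(T+1)\sum_{\sigma}\Bigl(\sum_{\xi\cdot v=\sigma}b_v(\xi)^2\Bigr)\Bigl(\sum_{d\ne0}\sum_{\xi\cdot v=\sigma}f(\xi+dv)^2\Bigr)\le(T+1)\norm{b_v}_2^2.
\]
By (a), the sum of these terms over $v$ is at most $2(T+1)$.

Finally, expand the four factors $g_v$ in \eqref{eq:B2} and apply Lemma \ref{lem:holder} to each quadruple $f_{v,K_1},\dots,f_{v,K_4}$. Since all $K_i\ge2$, H\"older's inequality and (c) give $\sum_{v}\prod_iK_i^{1/2}\norm{f_{v,K_i}}_4\les1$. Therefore, with all $L_i$ dyadic,
\begin{align*}
\sum_{v\in V}B_v(g_v,g_v)
&\les\sum_{L_1\le L_2\le L_3\le L_4\le\kappa(S)}\bigl(T+L_1^{-1/2}\bigr)\Bigl(\frac{L_1}{L_2}\Bigr)^{1/4}\Bigl(\frac{L_2}{L_3}\Bigr)^{1/2}\Bigl(\frac{L_3}{L_4}\Bigr)^{1/2}\\
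&\les\sum_{L_1\le\kappa(S)}\bigl(T+L_1^{-1/2}\bigr)\les1+T\log\kappa(S),
\end{align*}
where we summed the geometric series in $L_4$, $L_3$ and $L_2$, in this order.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:split}]
Enumerate $S=\{\eta_1,\dots,\eta_n\}$ so that $f(\eta_1)\ge\dots\ge f(\eta_n)$, and put $S_m:=\{\eta_1,\dots,\eta_m\}$. Define the \emph{rank} of $\eta_m$ for $v\in V$ by
\[
k(\eta_m,v):=\max\{\#(\ell\cap S_m):\ell\text{ is one of the two $v$-lines through }\eta_m\}.
\]
This is an integer between $1$ and $\kappa(S)$. For each $\xi\in S$ choose $v_\xi\in V$ maximizing $k(\xi,\cdot)$. Let
\begin{align*}
E_v&:=\{\xi\in S: v\text{ is parallel or perpendicular to }v_\xi\},\\
A_{v,K}&:=\{\xi\in S\setminus E_v: K\le k(\xi,v)<2K\},
\end{align*}
and set $b_v:=f\chi_{E_v}$ and $f_{v,K}:=f\chi_{A_{v,K}}$.

Each $\xi\in S$ lies in exactly two of the sets $E_v$, which gives (a). On any $v$-line, the $j$-th point of $S$ in our enumeration has rank at least $j$. So the line contains fewer than $2K$ points of $A_{v,K}$, which gives (b).

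For (c), fix $K\ge2$ and let $D(\xi):=\#\{v\in V:\xi\in A_{v,K}\}$. We claim that
\begin{equation}\label{eq:claim}
\sum_{\xi\in S_m}D(\xi)\les\frac{m^2}{K^2}\qquad(1\le m\le n).
\end{equation}
Call a line rich if it contains at least $K$ points of $S_m$, and let $M$ be the number of rich lines. Suppose that $\xi\in S_m\cap A_{v,K}$. Since $k(\xi,v_\xi)\ge k(\xi,v)\ge K$, the point $\xi$ lies on a rich $v$-line $\ell$ and on a rich $v_\xi$-line. These two lines are different, because $\xi\notin E_v$.

To count the pairs $(\xi,v)$, choose $\ell$ in at most $M$ ways and then $v$ in at most two ways. There are now fewer than $2K$ possibilities for $\xi\in\ell\cap A_{v,K}$. There are also at most $M$ possibilities, since $\xi$ is the intersection of $\ell$ with another rich line. Thus
\[
\sum_{\xi\in S_m}D(\xi)\le2M\min\{2K,M\}.
\]
By Proposition \ref{prop:ST}, we have $MK\les m^2/K^2$ if $K^2\le m$, and $M^2\les m^2/K^2$ if $K^2>m$. This proves \eqref{eq:claim}.

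Every nonempty set $\{f^4>\lambda\}$ with $\lambda>0$ is one of the sets $S_m$. Hence \eqref{eq:claim} yields
\begin{align*}
\sum_{v\in V}\norm{f_{v,K}}_4^4
&=\int_0^\infty\sum_{\xi:\,f(\xi)^4>\lambda}D(\xi)\,d\lambda
\les K^{-2}\int_0^\infty\bigl(\#\{f^4>\lambda\}\bigr)^2\,d\lambda\\
&=K^{-2}\sum_{\xi,\eta}\min\{f(\xi),f(\eta)\}^4
\le K^{-2}\sum_{\xi,\eta}f(\xi)^2f(\eta)^2=K^{-2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:holder}]
Let $\mathcal R$ be the set of $Q\in\mathcal Q_v$ with $\xi_i\in\supp g_i$ for all $i$, and put $W:=8(T+L_1^{-1/2})$. We claim that for any three distinct indices $i,j,l$ and any $\xi\in\Z^2$,
\begin{equation}\label{eq:degree}
\sum_{Q\in\mathcal R:\ \xi_i=\xi}\omega(d_Q)\le WK_jK_l.
\end{equation}
Indeed, the vertices $\xi_i,\xi_j,\xi_l$ are joined by two sides of $Q$, one along $v$ and one along $v^\perp$, and they determine $Q$. Starting from $\xi_i$, we choose the other two in turn, each time moving along one of these sides from a vertex already chosen. By symmetry in $j$ and $l$, we may suppose that the move along $v^\perp$ leads to $\xi_l$ and the move along $v$ leads to $\xi_j$. By sparseness, the former has fewer than $2K_l$ outcomes. The latter has fewer than $2K_j$ outcomes, which correspond to distinct nonzero values of $d_Q$, so their total weight is at most
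\[
2K_jT+2\sum_{d=1}^{K_j}\frac1d\le4K_j\bigl(T+K_j^{-1/2}\bigr)\le\frac12WK_j.
\]
In whichever order the two moves occur, \eqref{eq:degree} follows.

For each $i$ we use \eqref{eq:degree} with the two smallest of the other three numbers $K_j$, whose product we call $N_i$. Up to order, $N_1,\dots,N_4$ are $L_2L_3$, $L_1L_3$, $L_1L_2$, $L_1L_2$. Consequently
\[
N_1N_2N_3N_4=L_1^3L_2^3L_3^2=\frac{L_1L_2}{L_4^2}\,(K_1K_2K_3K_4)^2.
\]
H\"older's inequality on $\mathcal R$ now gives
\[
\sum_{Q\in\mathcal R}\omega(d_Q)\prod_{i=1}^4g_i(\xi_i)
\le\prod_{i=1}^4\Bigl(\sum_{Q\in\mathcal R}\omega(d_Q)g_i(\xi_i)^4\Bigr)^{1/4}
\le W\prod_{i=1}^4N_i^{1/4}\norm{g_i}_4,
\]
which is the asserted bound.
\end{proof}

Theorem \ref{thm:main}, and with it Theorem \ref{thm:HK}, is now proved.

\end{document}
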